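\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip{\bf #1}}
\newcommand{\step}[1]{\smallskip{\em #1}}

\begin{document}

\title{Continuous Hahn and Wilson type polynomials related to\\
exceptional and two-species integrable difference systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multivariable continuous Hahn and Wilson polynomials are shown to belong to a larger class of orthogonal polynomials that diagonalize integrable difference systems with rational coefficients. The class includes systems of types $E_7$, $E_8$, $F_4$, $G_2$ and four new five-parameter families. The spectrum, degrees and norms are computed, and completeness is proved.
\end{abstract}

Every eigenfunction of Calogero's $N$-particle model in a harmonic well is a polynomial multiple of the ground state \cite{cal}. Olshanetsky and Perelomov attached a model of this kind to each root system \cite{op}, and Ruijsenaars found a difference deformation of the type A model without confinement \cite{rui}. Difference deformations of the confined models of classical type were diagonalized by van Diejen \cite{die95}. Their ground states are the square roots of
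\begin{align}
\Delta_A&=\prod_{j<l}\frac{\Gamma(g\pm i(x_j-x_l))}{\Gamma(\pm i(x_j-x_l))}\;\prod_j|\Gamma(a+ix_j)\Gamma(b+ix_j)|^2,\label{DA}\\
\Delta_B&=\prod_{j<l}\frac{\Gamma(g\pm ix_j\pm ix_l)}{\Gamma(\pm ix_j\pm ix_l)}\;\prod_j\frac{\prod_{r=0}^3\Gamma(a_r\pm ix_j)}{\Gamma(\pm 2ix_j)}\label{DB}
\end{align}
(a product over all signs is understood), and the excited states involve multivariable continuous Hahn and Wilson polynomials.

These two families are now well understood. Their higher quantum integrals, recurrence relations and norms were derived in \cite{die99} as limits $q,t\to1$ of those for the Koornwinder polynomials \cite{koo}; see \cite{sk,br} for other limit transitions. The Wilson family was later connected with the Heckman--Opdam transform \cite{zha} and with a degenerate double affine Hecke algebra \cite{gro}. All of this concerns the classical root systems. Rational difference operators for the exceptional root systems are known too \cite{de15}, but they carry no confining field and their eigenfunctions are not polynomials.

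The point of this letter is that confinement also arises when $q\to1$ and $t\to-1$. The orthogonality measure of the Macdonald--Koornwinder polynomials may then collapse onto a single Weyl orbit of the torus. We determine when this happens, and we show that magnifying the torus near that orbit produces an integrable difference system with a complete set of polynomial eigenfunctions. One statement covers the models of \cite{die95}, six systems of exceptional type, and four further five-parameter families, three of which have two species of particles. To our knowledge the last two groups are new. We first state the result, then make it explicit for each type, and finally give the proof.

\head{Hamiltonian and eigenfunctions.}
The input consists of a root system $R\subset\mathbb R^N$ with Weyl group $W$ and a $W$-stable list $M$ of triples $(\mu,\zeta,k)$, each formed by a weight, a phase and a coupling constant. With it come dual data $(\hat R,\hat M)$, five vectors $s,\hat s,\rho,\hat\rho,\varphi$ and a number $\kappa$. We follow the conventions of \cite{bou}, write $\omega_1,\dots,\omega_N$ for the fundamental weights of $R$ and $\Lambda$ for its cone of dominant weights, and abbreviate $s^\mu=e^{i\ip\mu s}$.

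\smallskip\noindent{\em Type EFG.} Here $R$ is exceptional, with long roots of squared length $2$, and $\hat R=R^\vee$. Choose $\sigma_\alpha=\pm1$ and $k_\alpha>0$ depending only on the length of $\alpha$, and put
\begin{gather*}
M=\{(\alpha,\sigma_\alpha,k_\alpha)\}_{\alpha\in R},\qquad
\hat M=\{(\alpha^\vee,\sigma_\alpha,k_\alpha)\}_{\alpha\in R},\\
s=\pi\!\!\sum_{\sigma_{\alpha_j}=-1}\!\!\omega_j^\vee,\qquad
\hat s=\pi\!\!\sum_{\sigma_{\alpha_j}=-1}\!\!\omega_j,\qquad
\rho=\tfrac12\sum_{\alpha>0}k_\alpha\alpha^\vee,\qquad
\hat\rho=\tfrac12\sum_{\alpha>0}k_\alpha\alpha .
\end{gather*}
The vector $\varphi$ is the coroot of the highest root, and $\kappa=1$.

\smallskip\noindent{\em Type BC.} Here $R=\hat R=C_N$. The list $M$ consists of $(\pm e_j\pm e_l,\sigma,g)$ for $j<l$ and $(\pm e_j,\zeta_r,a_r)$ for $r=0,\dots,3$. We take $\sigma=\pm1$, $g>0$, ${\rm Re}\,a_r>0$, and $(\zeta_r)$ from the first column of Table~\ref{tabBC}. The list of the four pairs $(\zeta_r,a_r)$ is assumed to be stable under complex conjugation. The list $\hat M$ is obtained by replacing $\zeta_r$ with $\hat\zeta_r$ from the same table, and $a_r$ with
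\[
\hat a_0=\tfrac12(a_0+a_1+a_2+a_3-1),\qquad \hat a_r=a_0+a_r-\hat a_0\quad(r=1,2,3).
\]
Furthermore $\varphi=e_1$, $\kappa=4$ and
\[
s^{e_j}=\sigma^{N-j}\zeta_0,\qquad \hat s^{e_j}=\sigma^{N-j}\hat\zeta_0,\qquad
\rho_j=(N-j)g+a_0,\qquad \hat\rho_j=(N-j)g+\hat a_0 .
\]

In both types all the numbers $\zeta s^\mu$ and $s^\alpha$ are $\pm1$, and the same holds for their duals. Let
\[
M_s=\{(\mu,k)\mid(\mu,\zeta,k)\in M,\ \zeta s^\mu=1\},\qquad R_s=\{\alpha\in R\mid s^\alpha=1\}.
\]
The weights in $M_s$ occur in opposite pairs. Let $W_s$ be the Weyl group of $R_s$, let $\Pi$ be the algebra of $W_s$-invariant polynomials, and set
\begin{equation}\label{h}
h(x)=\tfrac12\sum_{M_s}|\ip\mu x|-\tfrac12\sum_{R_s}|\ip\alpha x| .
\end{equation}
The dual data define $\hat M_s,\hat R_s,\hat W_s,\hat h$ in the same way. The function $\hat h$ is additive on $\Lambda$. We call the data {\em confining} if
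\begin{equation}\label{conf}
d_j:=\hat h(\omega_j)>0,\qquad j=1,\dots,N .
\end{equation}

Write $(z)_m=\Gamma(z+m)/\Gamma(z)$ for $m\in\mathbb Z$, $m_+=\max(m,0)$, and $(e^{-i\partial_\nu}f)(x)=f(x-i\nu)$. Let $n$ be the minimum of $h$ on the orbit $W\varphi$. The Hamiltonian is
\begin{equation}\label{H}
H=\sum_{\nu\in W\varphi,\ h(\nu)=n}\Bigl(V_\nu^{1/2}\,e^{-i\partial_\nu}\,V_{-\nu}^{1/2}-V_\nu\Bigr),\qquad
V_\nu(x)=\frac{\prod_{M_s}(k+i\ip\mu x)_{\ip\mu\nu_+}}{\prod_{R_s}(i\ip\alpha x)_{\ip\alpha\nu_+}} ,
\end{equation}
and the nonnegative weight function that goes with it is
\begin{equation}\label{Delta}
\Delta(x)=\frac{\prod_{M_s}\Gamma(k+i\ip\mu x)}{\prod_{R_s}\Gamma(i\ip\alpha x)} .
\end{equation}
Because $\Delta(x-i\nu)/\Delta(x)=V_\nu(x)/V_{-\nu}(x-i\nu)$, we have $H=\Delta^{1/2}\mathcal H\Delta^{-1/2}$ with
\begin{equation}\label{calH}
\mathcal H=\sum_{\nu\in W\varphi,\ h(\nu)=n}V_\nu(x)\,\bigl(e^{-i\partial_\nu}-1\bigr).
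\end{equation}
This identity is taken as the precise definition of $H$ on the domain $\Delta^{1/2}\Pi$.

Our result consists of the following four statements. In T.2--T.4 the data are assumed to be confining.

\begin{itemize}
\item[T.1] All moments of $\Delta$ are finite if and only if the data are confining.

\item[T.2] There are polynomials $p_\lambda$, $\lambda\in\Lambda$, with $\deg p_\lambda=\hat h(\lambda)$ and $p_\lambda(-i\rho)=1$, that form a basis of $\Pi$ and an orthogonal basis of the $W_s$-invariant subspace of $L^2(\mathbb R^N,\Delta\,dx)$. Their norms are given by
\begin{equation}\label{norm}
\frac{\int\Delta\,dx}{\int|p_\lambda|^2\Delta\,dx}=
\left|\frac{\prod_{\hat M_s}(k+\ip\mu{\hat\rho})_{\ip\mu\lambda}}{\prod_{\hat R_s}(\ip\alpha{\hat\rho})_{\ip\alpha\lambda}}\right| .
\end{equation}
(In type BC with $\hat a_0\le0$, removable singularities are removed by continuity.)

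\item[T.3] The functions $\Psi_\lambda=\Delta^{1/2}p_\lambda$ satisfy $H\Psi_\lambda=E(\lambda)\Psi_\lambda$, where
\begin{equation}\label{E}
E(\lambda)=G(\lambda+\hat\rho)-G(\hat\rho),\qquad
G(y)=\frac{(-2)^n}{\kappa\,n!}\sum_{\nu\in W\varphi}\hat s^{\nu+\varphi}\ip\nu y^n .
\end{equation}
The number $n$ is also the least positive exponent for which this sum is not identically zero. The operator $H$ is essentially self-adjoint in the $W_s$-invariant subspace of $L^2(\mathbb R^N,dx)$, with pure point spectrum.

\item[T.4] For every $\hat W_s$-invariant polynomial $f$ there is a unique difference operator $\mathcal H_f$ with rational coefficients such that $\mathcal H_fp_\lambda=f(\lambda+\hat\rho)p_\lambda$ for all $\lambda\in\Lambda$. These operators form a commutative algebra with $N$ algebraically independent generators. The algebra contains $\mathcal H$, and its joint spectrum is simple.
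\end{itemize}

\head{Type BC: continuous Hahn, Wilson and two-species cases.}
The roots $e_j\pm e_l$ contribute nothing to $\hat h(\lambda)$ if $\sigma=1$. If $\sigma=-1$ they contribute $2\sum_{N-j\ {\rm odd}}\lambda_j$ when $\hat\zeta_0=1$, and $-2\sum_{j\ {\rm even}}\lambda_j$ when $\hat\zeta_0=i$. The remaining coefficient of $\lambda_j$ is the number of $r$ with $\hat\zeta_r\hat s^{e_j}=1$, diminished by $2$ if $\hat s^{2e_j}=1$. This gives Table~\ref{tabBC}, where $|\lambda|=\sum_j\lambda_j$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c}
$(\zeta_r)$&$(\hat\zeta_r)$&$\hat h$ for $\sigma=1$&$\hat h$ for $\sigma=-1$&confining for $\sigma=-1$&$n$\\\hline
$(i,i,-i,-i)$&$(1,-1,1,1)$&$|\lambda|$&$|\lambda|$&all $N$&2\\
$(1,1,1,1)$&$(1,1,1,1)$&$2|\lambda|$&$2\sum_{N-j\ {\rm even}}\lambda_j$&$N$ odd&2\\
$(1,1,-1,-1)$&$(1,1,-1,-1)$&$0$&$2\sum_{N-j\ {\rm odd}}\lambda_j$&$N$ even&2\\
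$(1,1,1,-1)$&$(i,-i,-i,i)$&$2|\lambda|$&$2\sum_{j\ {\rm odd}}\lambda_j$&all $N$&1
\end{tabular}
\caption{Data of type BC. The last column refers to the confining cases.}\label{tabBC}
\end{table}

In every confining case one finds
\begin{equation}\label{GBC}
G(y)=\sum_{1\le j\le N}\sigma^{j-1}y_j^{\,n}.
\end{equation}
For $\sigma=1$ the first two rows reproduce the weights \eqref{DA} and \eqref{DB}, together with the Hamiltonians and eigenvalues of \cite{die95}. The last row is then the continuous dual Hahn degeneration.

Now let $\sigma=-1$. In the first row we change the sign of $x_j$ for $N-j$ odd and write $a=a_2$, $b=a_3$. This yields
\begin{gather*}
\Delta=\prod_{j<l}\left|\frac{\Gamma(g+i(x_j+x_l))}{\Gamma(i(x_j-x_l))}\right|^2\prod_j|\Gamma(a+ix_j)\Gamma(b+ix_j)|^2,\\
V_{e_j}=\overline{V_{-e_j}}=(a+ix_j)(b+ix_j)\prod_{l\ne j}\frac{g+i(x_j+x_l)}{i(x_j-x_l)}\qquad(x\in\mathbb R^N).
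\end{gather*}
In the other three rows the coordinates split into two species: $\lceil N/2\rceil$ variables $u_j$ (the $x_j$ with $N-j$ even) and $\lfloor N/2\rfloor$ variables $w_l$. If $m\in\{2,3,4\}$ is the number of phases $\zeta_r$ equal to $1$, then
\begin{align*}
\Delta={}&\frac{\prod_{j,l}\Gamma(g\pm iu_j\pm iw_l)}{\prod_{j<l}\Gamma(\pm iu_j\pm iu_l)\prod_{j<l}\Gamma(\pm iw_j\pm iw_l)}\\
&\times\prod_j\frac{\prod_{r<m}\Gamma(a_r\pm iu_j)}{\Gamma(\pm2iu_j)}\;
\prod_l\frac{\prod_{r\ge m}\Gamma(a_r\pm iw_l)}{\Gamma(\pm2iw_l)} .
\end{align*}
The coefficient of $e^{-i\partial/\partial u_j}$ in $\mathcal H$ is
\[
\frac{\prod_{r<m}(a_r+iu_j)}{2iu_j(2iu_j+1)}\;\frac{\prod_l\bigl((g+iu_j)^2+w_l^2\bigr)}{\prod_{l\neq j}(u_l^2-u_j^2)},
\]
and that for $w_l$ is analogous. For $m=2,4$ both species are shifted. For $m=3$ only one is, namely $u$ if $N$ is odd and $w$ if $N$ is even. Whenever $n=2$ and $\sigma=-1$, the spectrum is the alternating sum
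\[
E(\lambda)=\sum_{1\le j\le N}(-1)^{j-1}\lambda_j\bigl(\lambda_j+a_0+a_1+a_2+a_3-1+2(N-j)g\bigr).
\]
Grouping consecutive terms shows that $E(\lambda)\ge2g\lambda_1$ for $N\geq2$, so all eigenvalues have finite multiplicity.

\head{Type EFG: exceptional case.}
The contributions of the roots with $\sigma_\alpha=1$ cancel in $\hat h$, which leaves
\[
d_j=-\sum_{\alpha>0,\ \sigma_\alpha=-1}\hat s^{\alpha^\vee}\ip{\alpha^\vee}{\omega_j}.
\]
These sums are read off from the tables of roots in \cite{bou}. All of them vanish if $\sigma_\alpha\equiv1$, and also for $G_2$ with unequal signs. For $E_6$ with $\sigma_\alpha\equiv-1$ one gets $d_1=0$. The six remaining cases are confining and have $n=2$. They are listed in Table~\ref{tabE}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
$R$&$(\sigma_{\rm long},\sigma_{\rm short})$&$R_s$&$(d_1,\dots,d_N)$&$G(y)$\\\hline
$G_2$&$(-,-)$&$A_1\times A_1$&$(2,2)$&$8\ip{\alpha_2^\vee}y\ip\varphi y$\\
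$F_4$&$(+,-)$&$B_4$&$(4,8,6,2)$&$16\sum_{j<l}y_jy_l$\\
$F_4$&$(-,+)$&$C_3\times A_1$&$(2,6,4,2)$&$8|y|^2$\\
$F_4$&$(-,-)$&$C_3\times A_1$&$(2,6,4,2)$&$16\sum_{j<l}(-1)^{l-j+1}y_jy_l$\\
$E_7$&$-$&$A_7$&$(2,5,6,8,7,4,3)$&$8|y|^2$\\
$E_8$&$-$&$D_8$&$(4,8,10,14,12,8,6,2)$&$8|y|^2$
\end{tabular}
\caption{Confining data of exceptional type.}\label{tabE}
\end{table}

The $d_j$ are the degrees of the basic invariants of $W_s$, as T.2 requires. In the basis of fundamental weights each $G$ has nonnegative coefficients and involves every coordinate. Hence $E(\lambda)\ge0$, and the eigenvalues have finite multiplicity.

For $E_8$ we may choose coordinates in which $R_s=\{\pm e_j\pm e_l\}$. The set $S=R\setminus R_s$ then consists of the 128 vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs, and
\begin{gather*}
\Delta=\frac{\prod_{\mu\in S}\Gamma(k+i\ip\mu x)}{\prod_{j<l}\Gamma(\pm ix_j\pm ix_l)},\qquad E(\lambda)=8\ip\lambda{\lambda+2\hat\rho},\\
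\mathcal H=\sum_{\nu\in S}(k+i\ip\nu x)_2\prod_{\alpha\in R_s,\ \ip\alpha\nu=1}\frac{k+i\ip{\nu-\alpha}x}{i\ip\alpha x}\;\bigl(e^{-i\partial_\nu}-1\bigr).
\end{gather*}
The formulas for $E$ and $\mathcal H$ hold for $E_7$ as well, with $|S|=70$.

The case $F_4\,(+,-)$ is the closest to \eqref{DB}. With $g=k_{\rm long}$, $k=k_{\rm short}$ and suitable coordinates,
\[
\Delta=\prod_{j<l}\frac{\Gamma(g\pm ix_j\pm ix_l)}{\Gamma(\pm ix_j\pm ix_l)}\;
\frac{\Gamma\bigl(k+\frac i2(\pm x_1\pm x_2\pm x_3\pm x_4)\bigr)}{\prod_j\Gamma(\pm ix_j)} .
\]
Thus four particles with the usual type B pair interaction are held together by a four-body field.

\head{Transition from the Macdonald--Koornwinder polynomials.}
We now prove T.1--T.4. Put $q=e^{-\eps}$ and attach the parameter $t=\zeta q^k$ to each triple in $M$ or $\hat M$. Let $P,\hat P$ be the weight lattices of $R,\hat R$. Let $T=\mathbb R^N/2\pi Q^\vee$, where $Q^\vee$ is the coroot lattice of $R$. We regard $\mathcal A=\mathbb C[P]^W$ as an algebra of functions on $T$ through $e^\mu(\theta)=e^{i\ip\mu\theta}$, and write $m_\lambda$ for the orbit sums. The stabilizer of $s\in T$ is $W_s$, because point stabilizers in an affine Weyl group are generated by reflections. The same applies to $\hat s$ and $\hat W_s$. We equip $T$ with the probability measure proportional to
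\[
\Delta_\eps(\theta)=\frac{\prod_R(e^\alpha;q)_\infty}{\prod_M(te^\mu;q)_\infty},
\]
and denote the associated norm by $\|\cdot\|_\eps$. Two complex points $\tau,\hat\tau$ are defined by $\tau^\mu=s^\mu q^{\ip\mu\rho}$ and $\hat\tau^\nu=\hat s^\nu q^{\ip\nu{\hat\rho}}$.

The following facts are due to Macdonald \cite{mac}, Koornwinder \cite{koo}, Cherednik \cite{che}, van Diejen \cite{die96} and Sahi \cite{sah}. Unified accounts are \cite{macbook,sto}. The identities involved are analytic in the parameters, and so hold for our values with $|t|<1$.

\begin{itemize}
\item[M.1] The algebra $\mathcal A$ has an orthogonal basis $P_\lambda=m_\lambda+\sum_{\mu<\lambda}c_{\lambda\mu}m_\mu$, $\lambda\in\Lambda$. Here $<$ is the dominance order (defined by partial sums in type BC). The $c_{\lambda\mu}$ are rational in $q$ and the $t$'s. They are unchanged when all these parameters are inverted, and when the four parameters $\zeta_rq^{a_r}$ are permuted.

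\item[M.2] With products restricted to positive $\mu$ and $\alpha$,
\[
P_\lambda(\tau)=\tau^{-\lambda}\frac{\prod_{\hat M}(t\hat\tau^\mu;q)_{\ip\mu\lambda}}{\prod_{\hat R}(\hat\tau^\alpha;q)_{\ip\alpha\lambda}},\qquad
\|P_\lambda\|_\eps^2=\tau^\lambda P_\lambda(\tau)\frac{\prod_{\hat M}(qt^{-1}\hat\tau^\mu;q)_{\ip\mu\lambda}}{\prod_{\hat R}(q\hat\tau^\alpha;q)_{\ip\alpha\lambda}} .
\]

\item[M.3] For each $F\in\mathbb C[\hat P]^W$ there is a finite sum $D_F=\sum_{\nu\in\hat P}U_\nu T_\nu$, where $T_\nu e^\mu=q^{\ip\mu\nu}e^\mu$, such that $D_FP_\lambda=F(\hat\tau q^\lambda)P_\lambda$. Each $U_\nu$ is a Laurent polynomial in the $e^\mu$ and in fractional powers of the parameters, divided by a product of factors $1-q^je^\alpha$. The matrix of $D_F$ in the basis $m_\lambda$ is triangular, and its entries are Laurent polynomials in these fractional powers.

\item[M.4] The operator
\[
D=\sum_{\nu\in W\varphi}\frac{\prod_M(te^\mu;q)_{\ip\mu\nu_+}}{\prod_R(e^\alpha;q)_{\ip\alpha\nu_+}}\,(T_\nu-1)
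\]
acts on $P_\lambda$ with eigenvalue $\hat\tau^\varphi\sum_{\nu\in W\varphi}\hat\tau^\nu(q^{\ip\nu\lambda}-1)$.
\end{itemize}

We also need an elementary fact about jets.
\begin{itemize}
\item[J.] A homogeneous polynomial that is invariant under the stabilizer of a point of a torus is the leading Taylor term, at that point, of a $W$-invariant trigonometric polynomial.
\end{itemize}
Indeed, trigonometric polynomials take arbitrary jets on a finite set. One prescribes the $W$-translates of the given polynomial along the orbit and averages over $W$.

Below, $\asymp$ means that the ratio is bounded above and below by positive constants for small $\eps>0$.

\step{Step 1: orders of magnitude.}
In type BC write $t=\sigma q^g$ and $\hat t_0=\hat\zeta_0q^{\hat a_0}$. The factors of $P_\lambda(\tau)$ of the form $1-t^m\hat t_0^2$ cancel out. To see this, note that for each $j$ with $\lambda_j>0$ they make up the telescoping product
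\[
\frac{1-t^{N-j}\hat t_0^2}{1-t^{2N-2j}\hat t_0^2}\;\prod_{l>j}\frac{1-t^{2N-j-l+1}\hat t_0^2}{1-t^{2N-j-l}\hat t_0^2}=1 .
\]
In both types every remaining factor in M.2 is of the form $1\mp q^z$ with ${\rm Re}\,z>0$. This follows from $2\hat a_0>-1$ in type BC, and from $\ip{\alpha^\vee}{\hat\rho}\ge k_\alpha$ for $\alpha>0$ in type EFG. Such a factor behaves as $\eps z$ or tends to $2$. Since the list of phases in $\hat M$ is stable under inversion, each of the two quotients in M.2 has order $\hat h(\lambda)$ in $\eps$. Hence
\begin{equation}\label{orders}
|P_\lambda(\tau)|\asymp\|P_\lambda\|_\eps\asymp\eps^{\hat h(\lambda)} .
\end{equation}
Taking the limit factor by factor, and using $(z)_{-m}=(-1)^m/(1-z)_m$, we find that $|P_\lambda(\tau)|^2/\|P_\lambda\|_\eps^2$ tends to the right-hand side of \eqref{norm}.

\step{Step 2: for confining data the coefficients $c_{\lambda\mu}$ are analytic at $\eps=0$.}
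Since $E_6$ is excluded, $-1\in W$. Let $\hat Q$ be the root lattice of $\hat R$. By J we can choose $F=\sum_\nu F_\nu e^\nu\in\mathbb C[\hat Q]^W$ with
\[
\sum_\nu F_\nu\,\hat s^\nu e^{-\eps\ip\nu y}=\eps^2|y|^2+O(\eps^3).
\]
The eigenvalues $F(\hat\tau q^\lambda)$ are Laurent polynomials in $q$ and the $t$'s. They are invariant under inversion of all parameters because $-1\in W$, and they are symmetric in the $\zeta_rq^{a_r}$. By M.1 the matrix of $D'=D_F-F(\hat\tau)$ has the same invariances.

At $q=1$ the operator $D_F$ is multiplication by $\sum_\nu U_\nu=D_F1=F(\hat\tau)$. Therefore $D'=(1-q)B$, where the matrix $B$ is analytic near the point $q=1$, $t=\zeta$. We may compute the value of $B$ at this point along the curve on which all couplings equal $1$. On that curve the substitution $\eps\to-\eps$ inverts all parameters up to a permutation of the $\zeta_rq^{a_r}$. So $D'$ is even in $\eps$ there, and $B$ vanishes at the point in question. It follows that $\eps^{-2}D'$ is analytic at $\eps=0$ for arbitrary couplings.

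The eigenvalues $E'_\lambda$ of $\eps^{-2}D'$ tend to $|\lambda+\hat\rho|^2-|\hat\rho|^2$, which increases strictly in the dominance order. In type EFG this is clear from $\ip{\lambda-\mu}{\lambda+\mu+2\hat\rho}>0$ for $\mu<\lambda$. In type BC the limit equals
\[
\sum_j\lambda_j(\lambda_j-1)+(2\hat a_0+1)|\lambda|+2g\sum_j(N-j)\lambda_j .
\]
All three terms are monotone, and at least one of the last two increases strictly. The claim now follows from the representation
\[
P_\lambda=\prod_{\mu<\lambda}\frac{\eps^{-2}D'-E'_\mu}{E'_\lambda-E'_\mu}\;m_\lambda ,
\]
which is used for limit transitions in the same way in \cite{die99,sk}. We write $P^0_\lambda$ for the value at $\eps=0$. By unitriangularity the $P_\lambda^0$ form a basis of $\mathcal A$.

\step{Step 3: the weight function for small $\eps$.}
Let $[\gamma]$ denote the distance from $\gamma\in\mathbb R$ to $2\pi\mathbb Z$, and let $L(\gamma)=\sum_{m\ge1}m^{-2}\cos m\gamma$. For $|\gamma|\le2\pi$ one has $L(\gamma)=\pi^2/6-\pi|\gamma|/2+\gamma^2/4$. For ${\rm Re}\,k>0$ we claim that, uniformly in $\gamma$,
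\begin{equation}\label{poch}
|(q^ke^{i\gamma};q)_\infty|\asymp e^{-L(\gamma)/\eps}\,(\eps+[\gamma])^{1/2-{\rm Re}\,k}.
\end{equation}
An imaginary part of $k$ shifts $\gamma$ by $O(\eps)$. As $L$ is Lipschitz, this changes the right-hand side by a bounded factor, so we may take $k$ real. The function $\ell(u)=\log|1-e^{-u+i\gamma}|$ satisfies $\int_0^\infty\ell=-L(\gamma)$ and $|\ell''(u)|\le u^{-2}$. Moreover $\ell(u)=\log(u+[\gamma])+O(1)$ for bounded $u$. The midpoint rule therefore gives
\[
\sum_{m\ge1}\ell(\eps(m+k))=\frac1\eps\int_{\eps(k+1/2)}^\infty\ell\,du+O(1)
=-\frac{L(\gamma)}\eps-(k+\tfrac12)\log(\eps+[\gamma])+O(1).
\]
Adding the term $m=0$ proves \eqref{poch}.

Put $\gamma_\mu=\ip\mu\theta+\arg\zeta$ and $\gamma_\alpha=\ip\alpha\theta$. Using also $(z;q)_\infty=(1-z)(qz;q)_\infty$, we obtain
\begin{equation}\label{est}
\Delta_\eps(\theta)\asymp e^{\Phi(\theta)/\eps}\prod_M(\eps+[\gamma_\mu])^{{\rm Re}\,k-1/2}\prod_R\frac{[\gamma_\alpha]}{(\eps+[\gamma_\alpha])^{1/2}},\qquad
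\Phi=\sum_ML(\gamma_\mu)-\sum_RL(\gamma_\alpha).
\end{equation}
The quadratic terms in $\Phi$ cancel, because $\sum_M\ip\mu\theta^2=\sum_R\ip\alpha\theta^2$. The function $L(\gamma)-\gamma^2/4$ is concave on $\mathbb R$, and it is affine on $[0,2\pi]$ and on $[-2\pi,0]$. Hence $\Phi$ is {\em concave} on the closed alcove $\{0\le\ip\alpha\theta\le2\pi,\ \alpha>0\}$, which is a fundamental domain for $W$ on $T$. For small $x$ the explicit form of $L$ gives
\begin{equation}\label{cone}
\Phi(s+x)=\Phi(s)-\pi h(x).
\end{equation}
The counterpart of \eqref{est} for $\Delta$ is Stirling's formula, which gives, uniformly in $x$,
\begin{equation}\label{stir}
\Delta(x)\asymp e^{-\pi h(x)}\prod_{M_s}(1+|\ip\mu x|)^{{\rm Re}\,k-1/2}\prod_{R_s}\frac{|\ip\alpha x|}{(1+|\ip\alpha x|)^{1/2}} .
\end{equation}

\step{Step 4: proof of T.1.}
Let $Z\subset T$ be the set on which $\Phi$ attains its maximum. By \eqref{est} the probability measure has the following two properties.
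\begin{itemize}
\item[(a)] The mass outside any neighbourhood of $Z$ is exponentially small in $1/\eps$.
\item[(b)] There is a constant $K$ such that every ball of radius $\eps$ centred in $Z$ has mass at least $\eps^{2K}$ for small $\eps$.
\end{itemize}

Suppose the data are confining. If $P_\lambda^0(\theta)\ne0$ for some $\theta\in Z$, then (b) and \eqref{orders} force $\hat h(\lambda)\le K$. By \eqref{conf} only finitely many $\lambda$ satisfy this bound, so the restriction of $\mathcal A$ to $Z$ is finite-dimensional. Since $\mathcal A$ separates $W$-orbits, $Z$ is a finite union of orbits. Its intersection with the alcove is convex, so $Z$ is a single orbit $W\theta$.

For $\lambda\ne0$, (a) and \eqref{orders} now give
\[
|P^0_\lambda(\theta)|=\lim_{\eps\to0}\|P_\lambda\|_\eps=0,\qquad P_\lambda^0(s)=\lim_{\eps\to0}P_\lambda(\tau)=0 .
\]
Thus every element of $\mathcal A$ takes the same value at $\theta$ and at $s$, that is, $Z=Ws$. By \eqref{cone} we have $h(x)>0$ for $x\ne0$. By \eqref{stir} the weight $\Delta$ then decays exponentially.

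Conversely, suppose all moments of $\Delta$ are finite. If $h(x_0)\le0$ for some $x_0\neq0$, then by \eqref{stir} the integral of $\Delta$ over the unit ball centred at $rx_0$ is bounded below by a power of $r$ as $r\to\infty$. Some moment would then diverge. Hence $h(x)>0$ for $x\neq0$, and $s$ is a strict local maximum of $\Phi$. By concavity, $Z=Ws$. For $\lambda\ne0$, orthogonality and (a) yield
\[
\|P_\lambda\|_\eps\le\|m_\lambda-m_\lambda(s)\|_\eps\to0 ,
\]
so $\hat h(\lambda)>0$ by \eqref{orders}. This proves T.1. From now on the data are confining.

\step{Step 5: proof of T.2.}
Substitute $\theta=s-\eps x$, so that $e^\mu=s^\mu q^{i\ip\mu x}$. We use the identities
\[
(q^z;q)_\infty=\frac{(q;q)_\infty(1-q)^{1-z}}{\Gamma_q(z)},\qquad
(-q^z;q)_\infty=(-q;q)_\infty(1+q)^{1-z}\frac{\Gamma_q(z)}{\Gamma_{q^2}(z)},
\]
and the limit $\Gamma_q\to\Gamma$ \cite{gr}. The $x$-dependence of the powers of $1\mp q$ cancels between opposite weights. Hence $\Delta_\eps(s-\eps x)/C_\eps\to\Delta(x)$ for almost all $x$, with a suitable constant $C_\eps$. By \eqref{est}--\eqref{stir} this quotient is bounded by a constant times $\Delta(x)$ as long as $\eps x$ stays in a small fixed ball.

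If $f\in\mathcal A$ vanishes at $s$ to order exactly $b$, let
\[
f_\downarrow(x)=\lim_{\eps\to0}\eps^{-b}f(s-\eps x)\in\Pi
\]
be its leading form. One has $|f(s-\eps x)|\le C|\eps x|^b$ for real $x$. Dominated convergence and (a) then show that inner products of the functions $\eps^{-b}f$ converge to those of their leading forms with respect to $\Delta\,dx/\!\int\Delta\,dx$.

Every finite-dimensional subspace of $\mathcal A$ has a basis $f_i$ whose leading forms, of degrees $b_i$ say, are linearly independent. It is obtained by Gaussian elimination on the Taylor series, and these forms span the least space of de Boor and Ron \cite{dbr}. The Gram matrix of the $\eps^{-b_i}f_i$ thus has a positive definite limit.

Take such a subspace containing the $m_\mu$ with $\mu\le\lambda$, and write $P_\lambda=\sum_ic_i(\eps)f_i$. The $c_i$ are analytic at $0$ by Step 2. By \eqref{orders} the functions $c_i(\eps)\,\eps^{b_i-\hat h(\lambda)}$ are bounded. They are therefore analytic at $0$, and they vanish there if $b_i>\hat h(\lambda)$. It follows that
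\begin{equation}\label{plim}
p^\eps_\lambda(x)=\frac{P_\lambda(s-\eps x)}{P_\lambda(\tau)}
\end{equation}
is analytic in $(\eps,x)$ up to $\eps=0$. Its value there is a polynomial $p_\lambda\in\Pi$ of degree at most $\hat h(\lambda)$. The point $x=-i\rho$ corresponds to $\tau$, so $p_\lambda(-i\rho)=1$. Inner products pass to the limit. The $p_\lambda$ are therefore orthogonal, and \eqref{norm} follows from Step 1.

By J, any homogeneous element of $\Pi$ of degree $b$ is of the form $f_\downarrow$ with $f\in\mathcal A$. Expand $f=\sum_\lambda c_\lambda(\eps)P_\lambda$. The sum is finite, and its coefficients are analytic at $0$ by Step 2. Then
\[
\eps^{-b}f(s-\eps x)=\sum_\lambda\eps^{-b}c_\lambda(\eps)P_\lambda(\tau)\,p_\lambda^\eps(x).
\]
The coefficients on the right converge, being quotients of convergent inner products. They are also $O(\eps^{\hat h(\lambda)-b})$. Hence the $p_\lambda$ with $\hat h(\lambda)\le b$ span the elements of $\Pi$ of degree at most $b$. So the $p_\lambda$ form a basis of $\Pi$, and $\deg p_\lambda=\hat h(\lambda)$.

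Finally, polynomials are dense in $L^2(\mathbb R^N,\Delta\,dx)$ because $\Delta$ decays exponentially. Averaging over $W_s$ shows that $\Pi$ is dense in the invariant subspace.

\step{Step 6: proof of T.3 and T.4.}
A finite sum $\sum_\nu u_\nu(x)e^{-i\partial_\nu}$ with rational coefficients that annihilates $\Pi$ is zero. Indeed, for generic $x$ the points $x-i\nu$ lie in distinct $W_s$-orbits, so elements of $\Pi$ take arbitrary values on them.

In the variable $x$ the shift $T_\nu$ becomes $e^{-i\partial_\nu}$. Each factor in the coefficients of $D$ in M.4 behaves as $\eps z$ or tends to $2$, according as its phase is $1$ or $-1$. The numerator has as many factors as the denominator in type EFG, and two more in type BC. The coefficient of $T_\nu-1$ is thus
\[
\kappa\,(\eps/2)^{h(\nu)}\bigl(V_\nu(x)+O(\eps)\bigr),
\]
and $\kappa^{-1}(\eps/2)^{-n}D\to\mathcal H$. Applying this to \eqref{plim}, we see that $\mathcal Hp_\lambda=E(\lambda)p_\lambda$ with
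\[
E(\lambda)=\lim_{\eps\to0}\kappa^{-1}(\eps/2)^{-n}\sum_{\nu\in W\varphi}\hat s^{\nu+\varphi}\bigl(e^{-\eps\ip\nu{\lambda+\hat\rho}}-e^{-\eps\ip\nu{\hat\rho}}\bigr).
\]
In particular this limit exists for all $\lambda$. The Taylor coefficients of order less than $n$ must therefore vanish, and the coefficient of order $n$ gives \eqref{E}. The polynomial $G$ is not zero, because $\mathcal H\neq0$ cannot annihilate $\Pi$. The eigenvalues are real and the $\Psi_\lambda$ are complete, so $H$ is essentially self-adjoint on their span. This proves T.3.

For T.4 we may assume that $f$ is homogeneous of degree $b$. By J there is an $F\in\mathbb C[\hat P]^W$ with $\eps^{-b}F(\hat\tau q^\lambda)\to f(\lambda+\hat\rho)$ for all $\lambda$. The form of the coefficients in M.3 shows that, in the variable $x$, there is a Laurent expansion
\[
\eps^{-b}D_F=\sum_{m\ge m_0}\eps^m\mathcal H^{(m)} ,
\]
where the $\mathcal H^{(m)}$ are difference operators with rational coefficients and $\mathcal H^{(m_0)}\ne0$. If $m_0$ were negative, then applying this expansion to \eqref{plim} would give $\mathcal H^{(m_0)}p_\lambda=0$ for all $\lambda$, which is impossible. Hence $\mathcal H_f=\lim_{\eps\to0}\eps^{-b}D_F$ exists and has the required eigenvalues.

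The observation at the start of this step shows that $\mathcal H_f$ is unique and that $f\mapsto\mathcal H_f$ is an algebra homomorphism. It is injective because $\Lambda+\hat\rho$ is Zariski dense. The $\hat W_s$-invariants form a polynomial algebra in $N$ generators, and $\mathcal H=\mathcal H_G-G(\hat\rho)$.

It remains to note that the points $\lambda+\hat\rho$ lie in distinct $W$-orbits. In type EFG they are dominant. In type BC their entries decrease and exceed $-\frac12$, and an entry exceeds $\frac12$ whenever $\lambda_j>0$, so their absolute values determine $\lambda$. The joint spectrum is therefore simple, and the proof is complete.

\medskip
We close with some remarks on context and scope. Mellin--Barnes integrands built from roots and weights, as in \eqref{Delta}, go back to Gustafson \cite{gus}. Controlling such limits through piecewise linear exponents is a method of Rains \cite{rai}. In Step 4 the necessary inequality $h>0$ is deduced from the norm formula, which avoids a check of all Weyl chambers. The function \eqref{h} has the form of the monopole dimension formula of three-dimensional gauge theory \cite{chz}, and $V_\nu e^{-i\partial_\nu}$ and $\Delta$ resemble the shift operators and hemisphere wave functions that occur there \cite{dfpy}; this analogy is not used above. Tables~\ref{tabBC} and~\ref{tabE} classify the confining cases among the data considered here. We have not treated other limiting phases, or Macdonald's families in which the base $q$ depends on the root length. We also make no claim that the new systems reduce to Calogero models when the step size tends to zero.

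\end{document}
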